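\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bfe{{\bf e}}
\def\calR{{\cal R}}
\def\calP{{\cal P}}
\begin{document}

\title{Cosmological Perturbations From the Collision of Self-Gravitating Bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the scalar perturbations of the colliding bubble braneworld universe in linearized five-dimensional Einstein gravity. The self-gravity of the bubble walls and their mixing with bulk gravitons, neglected in previous calculations, are retained to all orders. We show that the density contrast on the surface of collision is exactly proportional to a single quantity, which is conserved at long wavelengths, and we compute its variance with a uniform error bound. For large bubbles colliding in either $M^5$ or $dS^5,$ self-gravity multiplies the long-wavelength power spectrum by
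$$Z=1+2K_+(K_--K_+)/H_b^2$$
and leaves its shape unchanged. Here $H_b$ is the expansion rate of a bubble wall, and $K_+$ and $K_-$ are its extrinsic curvatures seen from outside and inside. When the resulting brane expands, the same factor multiplies the spectrum of the curvature perturbation, and $Z$ lies between $1$ and $3.$ The gravitational corrections therefore do not decouple, but neither can they produce a scale-invariant spectrum.
\end{abstract}

\maketitle

\section{Introduction}

Bucher \cite{Bucher} has proposed that our universe is the domain wall left behind when two bubbles of anti-de Sitter space $(AdS^5),$ nucleated in Minkowski space $(M^5)$ or de Sitter space $(dS^5),$ run into each other. The cosmology on this {\it local brane} is that of Randall and Sundrum \cite{RS}, and its homogeneity is inherited from the $SO(3,1)$ symmetry of the two-bubble geometry. The perturbations were calculated by Blanco-Pillado and Bucher \cite{BPB} and by Garriga and Tanaka \cite{GT}, who described each wall by the tachyonic scalar field of Garriga and Vilenkin \cite{GV}. On the surface of collision they found a red curvature perturbation $(n_s=-1)$ and, after a cancellation between two large terms, a blue density contrast $(n_s=3).$

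Both calculations neglect the gravitational field of the fluctuations. As ref.~\cite{BPB} points out, the parameter that controls this approximation is of order one in the cases of interest. That paper left open whether gravity drops out of the result, rescales its amplitude, or upsets the cancellation and changes the spectrum. The lack of a treatment of perturbed, self-gravitating brane collisions was also noted in the review \cite{GIT}. To our knowledge the question has remained unanswered.

Several ingredients for an answer exist. Mukohyama \cite{Muk} and Kodama, Ishibashi, and Seto \cite{KIS} reduced the bulk scalar perturbations to one master variable. Ishibashi and Tanaka \cite{IT} found its junction conditions on a single vacuum wall and recovered the test-wall description for weak backreaction. Gen and Sasaki \cite{GS} and Yoshiguchi and Koyama \cite{YK} quantized the radion of two concentric de Sitter branes, which never collide. Kanno, Soda, and Wands \cite{KSW} obtained a red spectrum in a different colliding brane model, using a low-energy four-dimensional effective theory. Blanco-Pillado, Bucher, Ghassemi, and Glanois \cite{BBGG} determined when the unperturbed local brane expands.

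In this article we carry out the five-dimensional calculation. The perturbation equations for two colliding bubbles do not separate, but it turns out that they need not be solved. The outcome of the collision is governed by a charge that obeys an exact balance law, whose source term can be bounded. We keep the physical assumptions of refs.~\cite{BPB,GT}: the walls are thin, the perturbations are linear, and all the energy of the collision is deposited on the local brane. As in ref.~\cite{GT}, we consider wavelengths below the spatial curvature radius and drop exponentially small terms in the initial state. No assumption is made about the strength of gravity.

Section II derives exact expressions for the perturbations on the surface of collision. In section III we quantize the coupled system and compute the variance of the charge. Sections IV and V give the density and curvature spectra, and section VI contains some concluding remarks. The inequality that controls the errors is proved in appendix A.

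\section{Self-Gravitating Walls and Junction Conditions at the Collision}

We first describe the unperturbed geometry. Let $\ell$ and $\ell_{ext}$ be the curvature radii inside and outside the bubbles, with $\ell_{ext}=\infty$ for $M^5.$ Each wall has tension $\tau$ and the geometry of $dS^4$ with expansion rate $H_b.$ Its extrinsic curvature is a constant $K_\pm$ times its metric, where $+$ denotes the exterior. The Gauss equation and the Israel condition give
\be
K_+^2=H_b^2-\ell_{ext}^{-2},\qquad K_-^2=H_b^2+\ell^{-2},\qquad
K_--K_+=s\equiv\frac{8\pi G_5\tau}{3}.
\label{israel}
\ee
As in ref.~\cite{BPB}, we write $K_+=H_b\cos\sigma$ and take it to be positive.

The walls meet on a hyperboloid $H^3$ of radius $R.$ It lies in the plane of symmetry between the bubbles, which we call the midplane. At the collision, let $H_{pre}$ and $H_c$ be the expansion rates of $H^3$ along the midplane and along a wall, and let $\beta$ be the rapidity of a wall relative to the midplane. Then
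\be
H_{pre}=\sqrt{\ell_{ext}^{-2}+R^{-2}},\qquad
\sinh\beta=\frac{K_+}{H_{pre}},\qquad
H_c=H_{pre}\cosh\beta=\sqrt{H_b^2+R^{-2}}.
\label{kin}
\ee
The local brane is created with density and expansion rate \cite{BPB,LMW,BBGG}
\be
\rho=2\tau\cosh\beta,\qquad H_F=H_{pre}-s\sinh\beta .
\label{final}
\ee
It therefore expands precisely when $sK_+<H_{pre}^2.$

The exterior and both interiors can be covered by one system of bipolar coordinates,
\be
ds^2=\frac{-dT^2+dz^2+\sinh^2T\,dH_{(3)}^2}{W^2},\qquad
W=\alpha(z)+\frac{\cosh T}{R},
\label{metric}
\ee
where
\be
\alpha(z)=H_{pre}\cosh z+
\begin{cases}0,&|z|\le\beta,\\ s\sinh(|z|-\beta),&|z|\ge\beta.\end{cases}
\ee
To check this, write the metric as $g_{ab}dy^ady^b+r^2dH_{(3)}^2$ with $r=\sinh T/W,$ and let $D_a$ be the covariant derivative of $g_{ab}.$ Wherever $\alpha_{zz}=\alpha,$ one finds
\be
D_aD_br=-\lambda rg_{ab},\qquad (Dr)^2=-1-\lambda r^2,\qquad
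\lambda=\alpha^2-\alpha_z^2-R^{-2}.
\label{const}
\ee
These are the conditions for constant curvature $\lambda.$ Here $\lambda=\ell_{ext}^{-2}$ for $|z|<\beta$ and $\lambda=-\ell^{-2}$ for $|z|>\beta.$ A surface of constant $z$ has extrinsic curvature $|\alpha_z|,$ so the Israel condition holds on the walls $z=\pm\beta.$ The collision is at $T\to\infty,$ where $r\to R,$ and $T=0$ is the lightcone $r=0.$ The coordinates cover the part of the causal past of the collision that lies above this lightcone.

We now add a scalar perturbation proportional to a harmonic $Y$ on $H^3,$ with $\nabla^2Y=-k^2Y$ and $k^2=p^2+1.$ (The wavenumber $p$ is called $\zeta$ in ref.~\cite{BPB}.) In the longitudinal gauge $\delta g_{ab}=F_{ab}Y$ and $\delta g_{ai}=0,$ while the metric on $H^3$ is multiplied by $1+2FY.$ We use the following result \cite{Muk,KIS}, in the form given in ref.~\cite{IT}. With $\nu_a=D_a\ln r,$ the general solution of the linearized Einstein equations in a region of constant curvature is
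\be
F=\frac12\,\nu\cdot D\omega+\frac{k^2\omega}{6r^2},\qquad
F_{ab}=D_aD_b\omega+\nu_aD_b\omega+\nu_bD_a\omega-4Fg_{ab},
\label{FF}
\ee
where the master variable $\omega$ satisfies
\be
D^a\left(r^{-1}D_a\omega\right)=k^2r^{-3}\omega .
\label{master}
\ee
Differentiating $F$ and using $D_a\nu_b=-\lambda g_{ab}-\nu_a\nu_b$ and $\nu^2=-\lambda-r^{-2},$ we obtain the identity
\be
D_aF-\frac12\,\nu^bF_{ab}=\frac{k^2+3}{6r^2}\,D_a\omega .
\label{ident}
\ee

The conditions on a wall are those of ref.~\cite{IT}. We rederive them because the intermediate formulae are needed below. Let $u$ be the unit tangent and $n$ the outward normal, with dots and primes denoting $u\cdot D$ and $n\cdot D.$ With $H=\dot r/r,$ we have
$$\nu=-Hu+Kn,\qquad u\cdot Du=Kn,\qquad H^2=H_b^2+r^{-2},\qquad \dot H=-r^{-2}.$$
Equation (\ref{FF}) then gives
\be
F_{uu}=\ddot\omega-K\omega'+2H\dot\omega+4F,\qquad
F_{un}=(\omega')^{\displaystyle\cdot}+H\omega' .
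\ee
Let $\chi Y$ be the normal displacement of the wall. One third of the spatial trace of the extrinsic curvature is perturbed by \cite{KIS}
\be
\delta K=F'+HF_{un}-\frac K2F_{nn}+H\dot\chi+\Bigl(\frac{k^2}{3r^2}-H_b^2\Bigr)\chi .
\label{dK}
\ee
By eqn.~(\ref{ident}), the first three terms equal $(k^2+3)\omega'/6r^2+HF_{un}/2.$

Denote the exterior minus the interior value by square brackets. Continuity of the induced metric requires $[F+K\chi]=[F_{uu}-2K\chi]=0.$ The trace-free, mixed, and spatial trace parts of the Israel condition require $[\chi]=[F_{un}]=[\delta K]=0.$ Its time-time part then follows from the Codazzi equation. In terms of $\Delta=[\omega],$ these conditions reduce to
\be
[\omega']=0,\qquad \ddot\Delta-H\dot\Delta+\frac{k^2}{r^2}\Delta=2s\,\omega',
\label{wall}
\ee
and they determine the displacement,
\be
\chi=\hat\chi-\frac{\omega'}2,\qquad
\hat\chi\equiv\frac1{6s}\Bigl(\frac{k^2}{r^2}\Delta-3H\dot\Delta\Bigr).
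\label{chi}
\ee
Substitution into eqn.~(\ref{dK}) gives $\delta K=H^2\omega'+H\dot{\hat\chi}+(k^2/3r^2-H_b^2)\hat\chi.$ From eqn.~(\ref{wall}) we have $\dot{\hat\chi}=H(\hat\chi-\omega')+(k^2+3)\dot\Delta/6sr^2,$ and hence
\be
\delta K=\frac{k^2(k^2+3)}{18\,s\,r^4}\,\Delta .
\label{dKfinal}
\ee

We next consider the collision. Its density and intrinsic curvature are invariant under $z\to-z,$ so only even perturbations contribute at linear order. For these the midplane remains totally geodesic, and $\omega_z=0$ on it. Let $m$ be its future unit tangent. At the collision $m\cdot n=-\sinh\beta$ and $\omega'=\sinh\beta\;m\cdot D\omega.$ The collision is therefore delayed along the midplane by
\be
\delta t=-\frac{\chi}{\sinh\beta}=-\frac{\hat\chi}{\sinh\beta}+\frac12\,m\cdot D\omega .
\label{delay}
\ee
On the midplane $\nu=-H_{pre}m.$ Using eqn.~(\ref{ident}), we find that the mean expansion rate of the displaced surface is perturbed by
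\be
\delta H_{pre}=m\cdot DF+\frac{H_{pre}}2F_{mm}-\frac{k^2+3}{3R^2}\,\delta t
=\frac{k^2+3}{3R^2}\,\frac{\hat\chi}{\sinh\beta}.
\label{dH}
\ee

The relation $K_+=H_{pre}\sinh\beta$ holds at each point of the perturbed surface. Indeed, the mean expansion of this surface along a normal vector is linear in that vector, and it vanishes along the normal to the midplane. The relation $\rho=2\tau\cosh\beta$ also holds pointwise, since it expresses local energy conservation. Consequently
$$\frac{\delta\rho}\rho=\tanh^2\!\beta\,\Bigl(\frac{\delta K}{K_+}-\frac{\delta H_{pre}}{H_{pre}}\Bigr).$$
When eqns.~(\ref{chi}), (\ref{dKfinal}), and (\ref{dH}) are inserted, the terms in $\Delta$ cancel, leaving
\be
\frac{\delta\rho}{\rho}=\tanh\beta\;\frac{k^2+3}{3R}\,Q,\qquad
Q\equiv\frac{\dot\Delta}{2sR}\bigg|_{coll}.
\label{drho}
\ee

The metric of the surface of collision is multiplied by $1+2\calR Y,$ where $\calR=F+H_{pre}\delta t.$ In this combination the terms in $m\cdot D\omega$ cancel. Using $H_{pre}^2-sK_+=H_{pre}H_F,$ we obtain
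\be
\calR=\frac{RH_{pre}^2H_c}{K_+}\,Q
-\frac{k^2}{6R^2}\left(\frac{H_{pre}H_F}{sK_+}\,\Delta-\omega_-\right),
\label{curv}
\ee
where $\omega_-$ is the value on the interior side of the wall.

Equations (\ref{drho}) and (\ref{curv}) are exact in $G_5,$ $R,$ and $k.$ As $s\to0$ the first becomes $\tanh\beta\,(\dot\chi-H_c\chi),$ which is the test-wall formula of refs.~\cite{BPB,GT}. The cancellation found there appears here as the explicit factor $k^2+3,$ and so it survives self-gravity.

\section{A Hyperbolic Description of the Vacuum}

Equations (\ref{master}) and (\ref{wall}) follow from the action
\be
S=\frac C2\left\{-\int d^2y\sqrt{-g}\left[\frac{(D\omega)^2}r+\frac{k^2\omega^2}{r^3}\right]
+\sum_{walls}\frac1{2s}\int dt\left[\frac{\dot\Delta^2}r-\frac{k^2\Delta^2}{r^3}\right]\right\}
\label{action}
\ee
for any constant $C.$ To quantize, we must match the symplectic form of this action to that of the Einstein and Nambu-Goto actions. Both forms are conserved, so it suffices to compare them as $r\to0.$

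In this limit the background is $-dr^2+r^2dH_{(3)}^2+dy^2$ with the walls at rest, and derivatives along $y$ are suppressed by powers of $r.$ The solutions behave as $\omega=A(y)r^{1-ip}$ and $\Delta=A_br^{1-ip},$ or their complex conjugates. Equations (\ref{FF}) and (\ref{chi}) give, at leading order,
\be
F=aA\,r^{-1-ip},\qquad F_{rr}=-2F,\qquad F_{yy}=-4F,\qquad
\chi=\frac asA_b\,r^{-1-ip},
\ee
where $a=(p+i)(p+2i)/6.$ The component $F_{ry}$ is smaller by a power of $r.$

The bulk perturbation is thus the Kaluza-Klein scalar, with the four-dimensional Einstein-frame metric unperturbed. Its Lagrangian per unit $y$ is $-(3/8\pi G_5)(\partial F)^2.$ The wall has the Lagrangian $-(\tau/2)(\partial\chi)^2.$ The perturbations of the spatial metric and of its conjugate momentum have at most steps at a wall, so there is no further surface term in the symplectic form. The Klein-Gordon norm is therefore
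$$2p|a|^2\Bigl[\frac6{8\pi G_5}\int|A|^2dy+\sum_{walls}\frac{\tau}{s^2}|A_b|^2\Bigr].$$
The action (\ref{action}) gives $2pC\bigl[\int|A|^2dy+\sum|A_b|^2/2s\bigr].$ The two agree provided that
\be
C=\frac{k^2(k^2+3)}{48\pi G_5}.
\label{C}
\ee
That one constant fits both the bulk and the wall terms is a check on eqn.~(\ref{wall}). For large $k$ the bulk term also agrees with the flat-slicing action of ref.~\cite{YK}.

We now introduce the time $x$ defined by $\sinh T=1/\sinh x,$ which decreases from $\infty$ on the lightcone to $0$ at the collision. We set $b=\sinh x,$ so that $W=\alpha+R^{-1}\coth x.$ Let $W_0$ and $W_b$ be the values of $W$ at $z=0$ and $z=\beta.$ An even perturbation is a pair $(\omega(z),\Delta)$ on $z>0,$ again denoted by $\omega,$ with the product $(j,\omega)=\int_0^\infty j\omega\,dz+j_b\Delta.$ Define the quadratic forms
\be
M[\omega]=\int_0^\infty W\omega^2dz+\frac{W_b^2}{2s}\Delta^2,\qquad
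V[\omega]=\int_0^\infty W\omega_z^2\,dz ,
\ee
where the jump at the wall is excluded from $V.$ We use the same letters for the associated operators. The action and the equation of motion become
\be
S=C\int dx\,\Bigl\{b^2M[\omega_x]-k^2b^2M[\omega]-V[\omega]\Bigr\},\qquad
{\cal L}\omega\equiv(b^2M\omega_x)_x+k^2b^2M\omega+V\omega=0 .
\ee
For any trial configuration $\psi$ and any solution $\omega,$ we have
\be
\Omega(\psi,\omega)\equiv b^2\bigl\{(M\psi,\omega_x)-(M\psi_x,\omega)\bigr\},\qquad
\frac{d\Omega}{dx}=-({\cal L}\psi,\omega).
\label{green}
\ee

As $x\to\infty,$ the variable $b\omega$ becomes a collection of oscillators of frequency $p$ with mass matrix $2CM_\infty,$ where $M_\infty$ is the limit of $M.$ We take these oscillators to be in their ground state. For a test wall this is the Bunch-Davies vacuum up to terms of relative order $e^{-\pi p}$ \cite{BT,BPB}. Such terms are also dropped in ref.~\cite{GT}, and they are irrelevant well below the curvature scale. In this state, with $\varphi=b\psi,$
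\be
\bigl\langle\Omega(\psi,\omega)^2\bigr\rangle_{x\to\infty}
=\frac1{4Cp}\lim_{x\to\infty}\bigl\{M[\varphi_x]+p^2M[\varphi]\bigr\}.
\label{state}
\ee

We shall need one bound on the fluctuations at later times. From now on we assume $1\le p\le RH_b.$ The symbol $\lesssim$ denotes an inequality up to a numerical factor independent of all parameters. Appendix A shows that for every $j$ and every $x>0,$
\be
\bigl\langle(j,\omega(x))^2\bigr\rangle^{1/2}\lesssim
\frac{\Gamma\,L(x)}{\sqrt{4Cp}}\;\frac{\|j\|}{b},
\label{bound}
\ee
where
$$\|j\|^2=(j,M^{-1}j),\qquad \Gamma=\Bigl(1+\frac p{RH_{pre}}\Bigr)^{1/2},\qquad
L(x)=1+\max(0,-\ln px).$$

We can now compute the variance of $Q.$ Let $\bfe$ be the configuration with $\omega=1$ outside the bubbles and $\omega=0$ inside, so that $\Delta=1$ and $V\bfe=0.$ Take
\be
\psi=f(x)\,\bfe,\qquad f=\frac{\sin px}{p\sinh x},\qquad (b^2f_x)_x+k^2b^2f=0 .
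\ee
Only the time dependence of $M$ prevents $\psi$ from being a solution:
\be
J\equiv{\cal L}\psi=b^2f_xM_x\bfe=-\frac{f_x}R\Bigl(\theta(\beta-z),\ \frac{W_b}s\Bigr).
\ee

As $x\to0,$ we have $f\to1$ and $f_x\to0,$ and the exterior part of the slice shrinks to a point. Only the wall term of $\Omega$ remains. Since $bW_b=1/r$ and $\Delta_x=-r\dot\Delta,$ this term tends to $-Q.$ Integrating eqn.~(\ref{green}), we obtain the exact relation
\be
-Q=\Omega(\psi,\omega)\big|_{x\to\infty}+\int_0^\infty(J,\omega)\,dx .
\label{balance}
\ee
By eqn.~(\ref{state}), the first term has variance $M_\infty[\bfe]/4Cp,$ where
\be
M_\infty[\bfe]=K_++\frac\beta R+\frac{(H_c+R^{-1})^2}{2s}.
\label{Me}
\ee

To bound the second term, note that
$$\int_0^\beta \frac{dz}W\le\frac{\arctan(\sinh\beta)}{H_{pre}}\le\frac{\pi K_+}{2H_cH_{pre}}.$$
Since $H_{pre}\le H_c,$ it follows that
\be
\|J\|^2=\frac{f_x^2}{R^2}\left(\int_0^\beta\frac{dz}W+\frac2s\right)
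\le\frac{f_x^2}{R^2}\,\frac{4M_\infty[\bfe]}{H_cH_{pre}} .
\ee
The equation for $f,$ together with $|f|\le1,$ gives $|f_x|/b\le k^2\le2p^2.$ For $x\ge1/p,$ direct differentiation gives $|f_x|/b\le3/b^2.$ Hence $\int_0^\infty L|f_x|\,dx/b\le7p.$ We apply eqn.~(\ref{bound}) under the integral in eqn.~(\ref{balance}) and use the triangle inequality. The ratio of the root mean square of the second term to that of the first is then $\lesssim\epsilon,$ where
\be
\epsilon=\frac p{R\sqrt{H_bH_{pre}}}\Bigl(1+\frac p{RH_{pre}}\Bigr)^{1/2}.
\label{eps}
\ee

Because $\beta/\sinh\beta\lesssim(\cosh\beta)^{-1/2},$ the terms in eqn.~(\ref{Me}) that involve $R$ are also of relative size $\lesssim\epsilon.$ Thus $M_\infty[\bfe]=(H_b^2/2s+K_+)[1+O(\epsilon)].$ Inserting eqn.~(\ref{C}), we conclude that for $\epsilon\ll1$
\be
\langle Q^2\rangle=\frac{9H_b^2\,Z}{4\tau\,p\,(p^2+1)(p^2+4)}\,\bigl[1+O(\epsilon)\bigr],
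\qquad Z=1+\frac{2sK_+}{H_b^2}.
\label{main}
\ee
The error is uniform in the strength of gravity. Since $RH_{pre}\ge1,$ we always have $\epsilon\le p(1+p)^{1/2}(RH_b)^{-1/2},$ which vanishes for any given mode as the bubbles become large. For $R\gg p\,\ell_{ext}$ and $H_b\sim\ell_{ext}^{-1},$ the parameter $\epsilon$ is of the order of the horizon size divided by the wavelength at the collision.

\section{Scalar Power Spectrum I: The Density at the Collision}

We define the power per logarithmic interval of a perturbation $X$ by $\calP_X=p^3\langle X^2\rangle/2\pi^2.$ Equations (\ref{drho}) and (\ref{main}), with $\tanh\beta=\cos\sigma\,[1+O(\epsilon)],$ give
\be
\calP_{\delta\rho/\rho}=Z\;\frac{H_b^4}{8\pi^2\tau}\,\frac{\cos^2\sigma}{(RH_b)^2}\,
\frac{p^2(p^2+4)}{p^2+1}\,\bigl[1+O(\epsilon)\bigr].
\label{Prho}
\ee
This holds for all values of $\ell,$ $\ell_{ext},$ and $\tau$ with $K_+>0,$ whether the local brane expands or contracts. With $Z$ set to one, it reproduces the corresponding term of ref.~\cite{BPB} in the range $1\ll p\ll RH_b,$ including the numerical coefficient. The spectral index remains $n_s=3.$

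For bubbles expanding in $M^5,$ we have $K_+=H_b$ and
\be
Z=2\sqrt{1+(H_b\ell)^{-2}}-1 .
\ee
The correction is of order one when the critical bubble radius is comparable to $\ell,$ as anticipated in ref.~\cite{BPB}, and it grows without bound for larger critical bubbles. In these cases, however, the local brane contracts \cite{BBGG}. Expansion in $M^5$ requires $sH_b<R^{-2},$ and then $Z-1<2/(RH_b)^2$ is negligible.

\section{Scalar Power Spectrum II: The Curvature at the Collision}

We now assume that the local brane expands, so that $0<H_F<H_{pre}$ and $sK_+<H_{pre}^2.$ We first show that the gradient term in eqn.~(\ref{curv}) is subdominant.

This term involves the bulk field at a point of the $(T,z)$ plane, whose variance has the usual ultraviolet divergence \cite{YK}. It must therefore be defined with some resolution $d\le H_b^{-1},$ for example the wall thickness. We evaluate it at $x=d/R,$ which is a proper time of order $d$ before the collision. We average $\omega_-$ over $\beta<z<\beta+1,$ a proper distance of at most $d.$

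In eqn.~(\ref{bound}) we then have $\|j\|/b\le\sqrt{2s}\,R$ for $\Delta,$ and $\|j\|/b\le R/\sqrt d$ for $\omega_-.$ For comparison, $\sqrt{4Cp}\,\langle Q^2\rangle^{1/2}\gtrsim H_b/\sqrt s.$ Relative to the first term of eqn.~(\ref{curv}), the two contributions are thus bounded, up to numerical factors, by
\be
\Gamma L\,\frac{k^2}{(RH_b)^2}\,\frac{H_F}{H_{pre}}
\qquad{\rm and}\qquad
\Gamma L\,\frac{k^2}{(RH_b)^2}\,\frac{K_+\sqrt{s/d}}{H_{pre}^2},
\ee
where $L=1+\ln(R/pd).$ By the expansion condition, both are $\lesssim\epsilon'\equiv\epsilon^2L/\sqrt{H_bd}.$ At fixed $p$ and $H_bd,$ this vanishes as $RH_b\to\infty.$

For small $\epsilon$ and $\epsilon'$ we therefore obtain
\be
\calP_\calR=Z\;\frac{9H_b^4}{8\pi^2\tau}\left(\frac{RH_{pre}^2}{K_+}\right)^2
\frac{p^2}{(p^2+1)(p^2+4)}\,\bigl[1+O(\epsilon+\epsilon')\bigr],
\label{PR}
\ee
which has $n_s=-1.$ To this accuracy $\calR$ and $\delta\rho/\rho$ are both positive multiples of $Q.$

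The quantity considered in ref.~\cite{BPB} is the density contrast on surfaces of unperturbed spatial curvature, $\delta\rho/\rho+3(1+w)\calR.$ Here $w>-1$ is the ratio of total pressure to total density on the local brane. With the same relative error, its spectrum is
\be
\calP_{total}=Z\;\frac{H_b^4}{8\pi^2\tau}\,\frac1{(RH_b)^2}\,\frac{p^2(p^2+4)}{p^2+1}
\left[\cos\sigma+\frac{9(1+w)(1+R^2/\ell_{ext}^2)}{(p^2+4)\cos\sigma}\right]^2 .
\label{total}
\ee
This is $Z$ times the full spectrum of section V of ref.~\cite{BPB} in the range $1\ll p\ll RH_b,$ including the interference between its two terms.

The expansion condition restricts $Z$ to the interval
\be
1<Z<1+2\sin^2\sigma+\frac2{(RH_b)^2},
\ee
so for large bubbles $Z$ lies between $1$ and $3.$ A stronger bound holds if the local brane, with the Randall-Sundrum tension, is stable against splitting into two bubble walls \cite{BPB}. This requires $s\ge1/\ell.$ Equation (\ref{israel}) gives $2sK_+=\ell_{ext}^{-2}+\ell^{-2}-s^2,$ and hence $Z\le1+\sin^2\sigma,$ with equality for $s=1/\ell.$ For example, $s^{-1}=\ell=\ell_{ext}$ gives $Z=9/5.$

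Since $H_F<H_{pre},$ the expanding brane can be nearly flat only if the bubbles expand in $dS^5$ and $R\gg\ell_{ext}$ \cite{BBGG}. For $1\ll p\ll R/\ell_{ext},$ the density contrast is then small compared to $\calR,$ and eqn.~(\ref{PR}) becomes
\be
\calP_\calR\simeq\frac{3G_5}\pi\,H_b^4\tan^2\!\sigma
\left(\frac1s+\frac{2K_+}{H_b^2}\right)\left(\frac R{p\,\ell_{ext}}\right)^2 .
\ee
The first term is the test-wall result. The second is purely gravitational and, at given $H_b$ and $\ell_{ext},$ does not depend on the tension. Using $1/s>K_+\ell_{ext}^2,$ we find to the same accuracy
\be
\calP_\calR>\frac3\pi\,\frac{1+2\sin^2\sigma}{\sin^3\!\sigma\cos\sigma}\,
\frac{G_5}{\ell_{ext}^3}\left(\frac R{p\,\ell_{ext}}\right)^2
>7\,\frac{G_5}{\ell_{ext}^3}\left(\frac R{p\,\ell_{ext}}\right)^2 .
\ee
The last step follows by minimizing over $\sigma,$ the minimum being at $\sin^2\sigma=(\sqrt{13}-1)/4.$ No choice of the wall tension or of $\ell$ can remove the red spectrum.

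\section{Concluding Remarks}

Of the three possibilities raised in ref.~\cite{BPB}, the second is realized. At long wavelengths, self-gravity enhances the power by the factor $Z$ of eqn.~(\ref{main}) and does nothing else. A colliding bubble braneworld must still obtain the observed nearly scale-invariant perturbations from some other source. Upper limits on its own scalar power are tightened by the factor $Z.$

The origin of this factor can be read off from eqn.~(\ref{Me}). For $R\gg\ell_{ext}$ the walls are nearly concentric until shortly before they collide. The configuration $\bfe$ is then a normal mode, analogous to the radion of refs.~\cite{GS,YK}. It is a bound state with no field inside the bubbles, so it does not lose its energy to gravitational waves. Its kinetic coefficient is the sum of $H_b^2/2s$ from the wall and $K_+$ from the exterior bulk. The collision measures the momentum of this mode, whose variance is proportional to that sum. Equation (\ref{balance}) shows that the same momentum is measured even though the walls depart completely from concentricity before they meet.

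Our closed formulae apply for $\epsilon\ll1.$ At shorter wavelengths eqns.~(\ref{drho}), (\ref{curv}), and (\ref{balance}) remain exact, but we have not evaluated them. Nor have we treated supercurvature modes, tensor perturbations, or debris ejected into the bulk. As in ref.~\cite{BPB}, the spectra refer to the moment of collision. For adiabatic matter on a nearly flat brane, local energy conservation keeps the curvature perturbation on uniform density surfaces constant outside the horizon \cite{WMLL}, and in that case eqn.~(\ref{PR}) gives the primordial spectrum.

\appendix
\section{Demonstration of the Bound on the Fluctuations}

We prove eqn.~(\ref{bound}) at a time $x'.$ Let $\psi$ solve ${\cal L}\psi=0$ with $\psi=0$ and $b^2M\psi_x=j$ at $x'.$ By eqn.~(\ref{green}), $(j,\omega(x'))=-\Omega(\psi,\omega)$ at all times. In view of eqn.~(\ref{state}), it suffices to show that
\be
\lim_{x\to\infty}\bigl\{M[\varphi_x]+p^2M[\varphi]\bigr\}\lesssim\Gamma^2L(x')^2y_0^2,
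\qquad \varphi=b\psi,\qquad y_0=\frac{\|j\|}{b(x')} .
\label{goal}
\ee
From $W=\alpha+R^{-1}\coth x$ we see that $M$ and $V$ decrease with $x,$ whereas $b^2M$ increases. Moreover,
\be
-M_x\le\frac1{Rb^2}\Bigl(\frac1{W_0}+\frac2{W_b}\Bigr)M,\qquad
U\equiv-\coth x\;M_x\le\frac{2M}{b^2},
\label{mono}
\ee
and $U$ is non-negative and decreasing.

Suppose first that $x'<1/p,$ and consider the interval $x'\le x\le1/p.$ On it $x\le b\le1.2\,x.$ Set $y^2=b^2M[\psi_x]+V[\psi]$ and $N^2=M[\psi],$ so that $y=y_0$ and $N=0$ at $x'.$ The equation of motion gives
\be
(y^2)_x=-(b^2M)_x[\psi_x]+V_x[\psi]-2k^2b^2(M\psi,\psi_x)\le2k^2bNy .
\ee
Since $k^2\le2p^2,$ we have $y_x\le2.4\,p^2xN.$ Since $M$ decreases, we also have $N_x\le y/x.$ Integrating twice, we find
\be
N(x)\le y_0\ln\frac x{x'}+2.4\,p^2\int_{x'}^xt\,\ln\frac xt\;N(t)\,dt
\le y_0\ln\frac1{px'}+0.6\,\sup N .
\ee
Hence $N,$ and with it $y,$ is $\lesssim y_0L(x')$ throughout the interval.

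For $x\ge x_1\equiv\max(x',1/p)$ we use the equation for $\varphi,$
\be
M\varphi_{xx}+M_x\varphi_x+p^2M\varphi+(b^{-2}V+U)\varphi=0,
\ee
and the energy $E=M[\varphi_x]+p^2M[\varphi]+(b^{-2}V+U)[\varphi].$ If $x'\ge1/p,$ then $E(x_1)=y_0^2.$ Otherwise $pb\le1.2$ at $x_1,$ and eqn.~(\ref{mono}) gives $E(x_1)\lesssim y^2+N^2.$ In both cases $E(x_1)\lesssim y_0^2L(x')^2.$

Differentiating the energy and using eqn.~(\ref{mono}), we obtain
\be
E_x=-M_x[\varphi_x]+p^2M_x[\varphi]+(b^{-2}V+U)_x[\varphi]
\le-E\,\frac d{dx}\ln(W_0W_b^2).
\ee
Because $\coth(1/p)-1\le p$ and $p\le RH_b\le RH_c,$ integration gives
\be
E(\infty)\le E(x_1)\Bigl(1+\frac p{RH_{pre}}\Bigr)\Bigl(1+\frac p{RH_c}\Bigr)^2
\le4\Gamma^2E(x_1).
\ee
This proves eqn.~(\ref{goal}).

\begin{thebibliography}{99}
\bibitem{Bucher} M. Bucher, ``A Braneworld Universe From Colliding Bubbles,'' hep-th/0107148.
\bibitem{RS} L. Randall and R. Sundrum, Phys. Rev. Lett. {\bf 83}, 4690 (1999).
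\bibitem{BPB} J.J. Blanco-Pillado and M. Bucher, ``Cosmological Perturbations Generated in the Colliding Bubble Braneworld Universe,'' Phys. Rev. D {\bf 65}, 083517 (2002), hep-th/0111089.
\bibitem{GT} J. Garriga and T. Tanaka, ``Cosmological Perturbations in the 5D Big Bang,'' Phys. Rev. D {\bf 65}, 103506 (2002), hep-th/0112028.
\bibitem{GV} J. Garriga and A. Vilenkin, Phys. Rev. D {\bf 44}, 1007 (1991); {\bf 45}, 3469 (1992).
\bibitem{GIT} U. Gen, A. Ishibashi, and T. Tanaka, ``Brane Collisions and Braneworld Cosmology,'' hep-th/0207140.
\bibitem{Muk} S. Mukohyama, Phys. Rev. D {\bf 62}, 084015 (2000).
\bibitem{KIS} H. Kodama, A. Ishibashi, and O. Seto, ``Brane World Cosmology: Gauge-Invariant Formalism for Perturbation,'' hep-th/0004160.
\bibitem{IT} A. Ishibashi and T. Tanaka, ``Can a Brane Fluctuate Freely?'' gr-qc/0208006.
\bibitem{GS} U. Gen and M. Sasaki, ``Quantum Radion on de Sitter Branes,'' gr-qc/0201031.
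\bibitem{YK} H. Yoshiguchi and K. Koyama, ``Quantization of Scalar Perturbations in Brane-World Inflation,'' hep-th/0411056.
\bibitem{KSW} S. Kanno, J. Soda, and D. Wands, ``Braneworld Flux Inflation,'' hep-th/0506167.
\bibitem{BBGG} J.J. Blanco-Pillado, M. Bucher, S. Ghassemi, and F. Glanois, ``When Do Colliding Bubbles Produce an Expanding Universe?'' hep-th/0306151.
\bibitem{LMW} D. Langlois, K. Maeda, and D. Wands, ``Conservation Laws for Collisions of Branes (or Shells) in General Relativity,'' gr-qc/0111013.
\bibitem{BT} M. Bucher and N. Turok, Phys. Rev. D {\bf 52}, 5538 (1995).
\bibitem{WMLL} D. Wands, K.A. Malik, D.H. Lyth, and A.R. Liddle, Phys. Rev. D {\bf 62}, 043527 (2000); D. Langlois, R. Maartens, M. Sasaki, and D. Wands, Phys. Rev. D {\bf 63}, 084009 (2001).
\end{thebibliography}

\end{document}
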